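# Stretching lowers the energy: a short proof of the absence of eigenvalues of magnetic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fanelli, Krejčiřík and Vega gave gauge-invariant conditions under which $(-i\nabla+A)^2+V$ has no eigenvalues in $L^2(\mathbb R^2)$. We give a short, self-contained proof that uses only first derivatives. Under their conditions, stretching a function by parallel transport along rays increases its mass without increasing its energy. Expanding a square then rules out eigenfunctions. The proof works in every dimension, needs no extra regularity, and includes the borderline case of the smallness condition.

## 1. The theorem and earlier proofs

Let $A\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$, and let $V=V_1+V_2$ with real $V_1,V_2\in L^1_{\rm loc}(\mathbb R^d)$. Write $D=\nabla+iA$ and $r=|x|$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of $L^2$. Define the distributions
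$$
F_j=\sum_{k=1}^d x_k(\partial_kA_j-\partial_jA_k),\qquad W=V_1+x\cdot\nabla V_1=\partial_r(rV_1).
$$
For $d=2$ we have $F=(-x_2,x_1)B$ with $B=\partial_1A_2-\partial_2A_1$, so $|F|=r|B|$.

We always assume that, for some $b\in[0,1)$,
$$
\int V_-|\psi|^2\le b^2\|D\psi\|^2\qquad(\psi\in C_c^\infty).\tag{1}
$$
Let $Q\subset L^2$ be the completion of $C_c^\infty$ in the norm given by $\|\psi\|_Q^2=\|D\psi\|^2+\int V_+|\psi|^2+\|\psi\|^2$. On $Q$, put
$$
h[\psi]=\|D\psi\|^2+\int V|\psi|^2\ \ge\ (1-b^2)\|D\psi\|^2 .\tag{2}
$$
By (1), $h[\psi]+\|\psi\|^2$ is equivalent to $\|\psi\|_Q^2$, so $h$ is closed. As in [1], $H=(-i\nabla+A)^2+V$ is the self-adjoint operator associated with $h$.

**Theorem.** *Let $d\ge1$. Assume (1), $F\in L^2_{\rm loc}$ and $W\in L^1_{\rm loc}$. Suppose that, for all $\psi\in C_c^\infty$,*
$$
\begin{aligned}
2\|F\psi\|&\le b_1\|D\psi\|, &\qquad \int W_+|\psi|^2&\le b_2^2\|D\psi\|^2,\\
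\int|V_2||\psi|^2&\le b_3^2\|D\psi\|^2, &\qquad 2\|rV_2\psi\|&\le b_4\|D\psi\|,
\end{aligned}\tag{3}
$$
*where the constants $b_j\ge0$ satisfy*
$$
\beta:=\sqrt{b_1^2+b_4^2}+b_2^2+(d-1)b_3^2\le1 .\tag{4}
$$
*Then $H$ has no eigenvalues.*

The main theorem of Fanelli, Krejčiřík and Vega [1, Theorem 1] is the case $d=2$ under the stronger assumptions
$$
B,V_2\in L^2_{\rm loc},\qquad V_1\in W^{1,1}_{\rm loc},\qquad V\in L^1,\qquad b_1+b_2^2+b_3^2+b_4<1 .
$$
Their version in arbitrary dimension [1, Theorem 2] is also a special case.

### Earlier proofs

Formally, the theorem follows from the virial identity. One tests $Hu=\lambda u$ against
$$
Gu=x\cdot Du+\tfrac{d-1}{2}\,u
$$
and integrates by parts. The difficulty is the justification: $Gu$ is not known to lie in $Q$, and (3) controls $W$ from one side only. There are three relevant treatments.

* The proof in [1] combines several multiplier identities into one that also covers complex potentials. That identity is derived formally. For the cutoff and mollification argument, the reader is referred to [2].
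* Cossetti, Fanelli and Krejčiřík [3] carry out the regularisation in full, using cutoffs and difference quotients. They assume in addition that $A\in W^{1,2p}_{\rm loc}$ and $V_1\in W^{1,p}_{\rm loc}$, with $p>1$ for $d=2$ and $p=d/2$ for $d\ge3$. The survey [4, §§6–7] gives the short formal computation for real $V$. It relies on the same regularisation, which it calls "rather painful", and on the same extra assumptions.
* Avramska-Lukarska, Hundertmark and Kovařík [5] prove a magnetic virial theorem for quadratic forms by means of dilations, a method that goes back to Weidmann [6]. They pass to the Poincaré gauge, prove that dilations preserve the form domain, and compute limits of regularised commutators. Their virial identity uses two-sided form bounds on $V$ and $x\cdot\nabla V$, which are not assumed in [1].

### What is new

We neither prove a virial identity for the eigenfunction nor regularise the multiplier. We prove an inequality $h[T_s\psi]\le h[\psi]$ for an explicit stretching map $T_s$, by differentiating in $s$ with $\psi\in C_c^\infty$ fixed. Unlike the virial identity, this inequality passes to the form domain by continuity alone.

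The proof therefore has no mollifier or difference-quotient commutators to estimate. It also uses no second derivatives of the eigenfunction, elliptic regularity, Sobolev embedding or choice of gauge. The weaker hypotheses, including equality in (4), require no additional work.

The idea of replacing a Pohozaev identity by a one-sided scaling inequality comes from Ros-Oton and Serra [7], who used it for nonlinear equations on bounded star-shaped domains. The identity (9) below is the classical homotopy formula behind the Poincaré gauge.

## 2. Three routine facts

**(a)** *The bounds (3) hold on $Q$, and $Q$ contains every bounded, compactly supported $\psi\in W^{1,2}$.*

The first claim follows from Fatou's lemma. For the second, the mollifications of $\psi$ are uniformly bounded, are supported in a fixed ball, and converge to $\psi$ in $W^{1,2}$ and almost everywhere. Since $|A|^2+V_+\in L^1_{\rm loc}$, they converge in $\|\cdot\|_Q$ by dominated convergence.

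**(b)** *For $\psi\in Q$ we have $\nabla|\psi|^2=2\operatorname{Re}(\bar\psi D\psi)$.*

**(c)** *Multiplication by a real $\chi\in C_c^\infty$ is bounded on $Q$, and for $\varphi,u\in Q$,*
$$
h(\varphi,\chi u)=h(\chi\varphi,u)-\langle\varphi,\;2\nabla\chi\cdot Du+(\Delta\chi)u\rangle .
$$

For test functions, (b) and (c) follow from the product rule and one integration by parts. They extend to $Q$ by density.

## 3. Stretching lowers the energy

For $s\ge1$, define the phase $\phi_s\in L^2_{\rm loc}$ and the linear map $T_s$ on $L^2$ by
$$
\phi_s(x)=\int_1^s x\cdot A(\tau x)\,d\tau,\qquad (T_sv)(sx)=s^{(1-d)/2}e^{-i\phi_s(x)}v(x).
$$
Thus $T_s$ carries the value of $v$ from $x$ to $sx$ by parallel transport. The power of $s$ is chosen so that
$$
\|T_sv\|^2=s\|v\|^2.\tag{5}
$$

**Lemma.** *Under the hypotheses of the Theorem, let $v\in Q$ vanish outside a ball, and let $s\ge1$. Then $T_sv\in Q$, and*
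$$
h[T_sv]\le h[v],\tag{6}
$$
$$
\|T_sv-v\|\le(s-1)\|Gv\|.\tag{7}
$$

*Proof.* We first take $v=\psi\in C_c^\infty$ and write $\psi_s=T_s\psi$.

**Proof of (6).** The chain rule for dilations holds for all distributions. It gives
$$
\partial_s\big[sV_1(sx)\big]=W(sx),\qquad \partial_s\big[sA(sx)\big]-\nabla\big[x\cdot A(sx)\big]=F(sx).\tag{8}
$$
Integrating the second identity, we obtain
$$
A_s(x):=sA(sx)-\nabla\phi_s(x)=A(x)+\int_1^sF(\tau x)\,d\tau .\tag{9}
$$
Dilations act continuously on $L^1_{\rm loc}$ and $L^2_{\rm loc}$. Hence $s\mapsto sV_1(s\,\cdot)$ is $C^1$ with values in $L^1_{\rm loc}$, and $s\mapsto A_s$ is $C^1$ with values in $L^2_{\rm loc}$.

Formula (9) also shows that $\phi_s\in W^{1,2}_{\rm loc}$. So $\psi_s\in Q$ by (a), and
$$
(D\psi_s)(sx)=s^{-(1+d)/2}e^{-i\phi_s(x)}\,(\nabla+iA_s)\psi(x).
$$
Changing variables in the kinetic and $V_1$ terms gives
$$
h[\psi_s]=\frac1s\|(\nabla+iA_s)\psi\|^2+\int sV_1(sx)|\psi(x)|^2\,dx+\int V_2|\psi_s|^2 .
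$$
In the last term, $|\psi_s(x)|^2=s^{1-d}|\psi(x/s)|^2$ is smooth in $(s,x)$ and satisfies
$$
s\,\partial_s|\psi_s|^2=-(d-1)|\psi_s|^2-x\cdot\nabla|\psi_s|^2 .
$$
All three terms are therefore $C^1$ in $s$. Apply $s\,\frac d{ds}$ to each, use (8), (9) and (b), and change variables back. The three results are, in order,
$$
\begin{gathered}
-\|D\psi_s\|^2+2\operatorname{Re}\langle D\psi_s,\,iF\psi_s\rangle,\\
\int W|\psi_s|^2,\\
-(d-1)\int V_2|\psi_s|^2-2\operatorname{Re}\langle D\psi_s,\,xV_2\psi_s\rangle .
\end{gathered}
$$
Since $F$ and $V_2$ are real, $|iF-xV_2|^2=|F|^2+r^2V_2^2$. Adding the three lines and using the Cauchy–Schwarz inequality and (3), we get
$$
\begin{aligned}
s\frac{d}{ds}h[\psi_s]
&\le-\|D\psi_s\|^2+2\|D\psi_s\|\,\|(iF-xV_2)\psi_s\|+\int\big(W_++(d-1)|V_2|\big)|\psi_s|^2\\
&\le(\beta-1)\|D\psi_s\|^2\le0 .
\end{aligned}
$$
As $\psi_1=\psi$, this proves (6) for test functions.

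**Proof of (7).** The definition of $T_s$ can be rewritten as
$$
\psi_s(y)=s^{(1-d)/2}\exp\Big(-i\int_{1/s}^1y\cdot A(\tau y)\,d\tau\Big)\,\psi(y/s).
$$
For almost every $y$, the integrand is locally integrable in $\tau>0$. For such $y$, the function $s\mapsto\psi_s(y)$ is locally absolutely continuous. Differentiating its three factors gives
$$
\partial_s\psi_s=-s^{-1}T_sG\psi .
$$
By (5), the right side has norm $s^{-1/2}\|G\psi\|\le\|G\psi\|$. Minkowski's integral inequality now gives (7) for test functions.

**General $v$.** Choose test functions $v_n\to v$ in $Q$. After multiplying by a fixed cutoff, we may assume that they are supported in one ball. Then $Gv_n\to Gv$ in $L^2$. By (5) and (6), applied to $v_n-v_m$, the sequence $T_sv_n$ is Cauchy in $Q$. Its limit is $T_sv$ by (5). Hence $T_sv\in Q$, and (6) and (7) pass to the limit. ∎

## 4. Proof of the Theorem

Let $Hu=\lambda u$ with $\lambda\in\mathbb R$. Fix a real $\chi\in C_c^\infty$ equal to $1$ on the unit ball. For $R\ge1$ put
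$$
\chi_R(x)=\chi(x/R),\qquad v=\chi_Ru,\qquad f=2\nabla\chi_R\cdot Du+(\Delta\chi_R)u .
$$
By (c), we have $h(\varphi,v)=\langle\varphi,\lambda v-f\rangle$ for all $\varphi\in Q$.

Let $s>1$ and $w=T_sv-v\in Q$. Expand $h[v+w]$ and $\|v+w\|^2$. Using (6), $h\ge0$ and (5), we find
$$
\begin{aligned}
2\operatorname{Re}\langle w,\lambda v-f\rangle&=h[T_sv]-h[v]-h[w]\le0,\\
2\operatorname{Re}\langle w,v\rangle&=(s-1)\|v\|^2-\|w\|^2 .
\end{aligned}
$$
Together these give
$$
\lambda\big((s-1)\|v\|^2-\|w\|^2\big)\le2\|w\|\,\|f\| .
$$
By (7), $\|w\|\le(s-1)\|Gv\|$. Dividing by $s-1$ and letting $s\downarrow1$, we obtain
$$
\lambda\|v\|^2\le2\,\|Gv\|\,\|f\| .\tag{10}
$$

With a constant $C$ depending only on $\chi$ and $d$,
$$
\|Gv\|\le CR\,\|u\|_Q,\qquad \|f\|\le\frac CR\Big(\int_{|x|\ge R}\big(|Du|^2+|u|^2\big)\Big)^{1/2}.
$$
So the right side of (10) tends to $0$ as $R\to\infty$, while $v\to u$ in $L^2$. Therefore $h[u]=\lambda\|u\|^2\le0$, and (2) gives $Du=0$. By (b), $|u|^2$ is constant. Since $u\in L^2(\mathbb R^d)$, we conclude that $u=0$. ∎

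**Scope.** The argument uses the symmetry of $h$. It proves the main theorem of [1] and its version in all dimensions, but it does not address the separate results of [1, §3] on complex potentials.
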